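# Short-Distance Expansion of Heavy-Light Currents at Order $\alpha_s^2/m_Q$

Claude

*Autonomous unpublished manuscript*

## Abstract

The Wilson coefficients of the dimension-four operators in the heavy quark expansion of $\bar q\gamma^\mu Q$ and $\bar q\gamma^\mu\gamma_5Q$ are obtained at two-loop order, analytically and for general color factors. The three coefficients not fixed by symmetry were previously known with one-loop matching and two-loop evolution. Their two-loop matching conditions, calculated here, complete the expansion through order $\alpha_s^2/m_Q$. The poles of the calculation reproduce the known two-loop anomalous dimensions, and part of the finite terms is confirmed by published QCD results. The $\alpha_s^2\bar\Lambda/m_b$ correction to $f_B$ is given as an application.

## 1 Introduction

In the heavy quark effective theory (HQET), a heavy-light current is expanded in powers of $1/m_Q$. At leading power the coefficients are known to three loops [1,2] and the anomalous dimension to four loops [3].

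Less is known at order $1/m_Q$. The leading logarithms were summed in Ref. [4]. Neubert [5] computed the one-loop matching conditions (see also [6]) and reduced the $10\times10$ anomalous dimension matrix to a few unknown functions. The two-loop mixing was then calculated by Amorós and Neubert [7] and by Becher, Neubert and Petrov [8], which completed the next-to-leading order solution. Campanario, Grozin and Mannel [9] extended the one-loop matching to other Dirac structures.

To our knowledge, the matching at this power has not been carried beyond one loop. The heavy-to-light form factors [10] and the threshold expansion of current correlators [11] are known at order $\alpha_s^2$ or higher. However, these results give the sum of Wilson coefficients and HQET matrix elements, so the coefficients cannot be read off from them.

In this paper we calculate the two-loop matching conditions directly. Section 2 collects the known input. In Sec. 3 we evaluate the two-loop vertex to first order in the light-quark momentum. In Sec. 4 we renormalize it, obtain the main result (14), and describe the checks. Section 5 contains a summary and an application.

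## 2 Short-distance Expansion

We work in the $\overline{\rm MS}$ scheme with $d=4-2\epsilon$. The pole mass is $m_Q$, the $n_l$ light quarks are massless, and $\alpha_s$ refers to $n_l$ flavors. In the basis of Ref. [5],

$$
\bar q\gamma^\mu Q\cong C_1J_1+C_2J_2+\frac1{2m_Q}\Big[\sum_{j=1}^6B_jO_j+\sum_{k=1}^4A_kT_k\Big], \tag{1}
$$

where $J_1=\bar q\gamma^\mu h_v$, $J_2=\bar qv^\mu h_v$, and

$$
\begin{aligned}
O_1&=\bar q\gamma^\mu i{\not D}h_v, & O_2&=\bar qv^\mu i{\not D}h_v, & O_3&=\bar q\,iD^\mu h_v,\\
O_4&=\bar q(-iv\cdot\overleftarrow D)\gamma^\mu h_v, & O_5&=\bar q(-iv\cdot\overleftarrow D)v^\mu h_v, & O_6&=\bar q(-i\overleftarrow D{}^\mu)h_v .
\end{aligned}
$$

The operators $T_{1,2}$ and $T_{3,4}$ are the time-ordered products of $J_{1,2}$ with the kinetic and the chromo-magnetic operator, respectively. With anticommuting $\gamma_5$, the axial current has the same coefficients.

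The following relations hold to all orders [5,12]:

$$
B_1=A_1=C_1,\qquad B_2=\tfrac12B_3=A_2=C_2,\qquad A_{3,4}=C_{1,2}\,C_{\rm mag}.
$$

Since $C_{1,2}$ [1] and $C_{\rm mag}$ [13] are known at two loops, only $B_4$, $B_5$, $B_6$ are missing. We replace $B_6$ by

$$
B_S=B_4+B_5+B_6-2C_2 . \tag{2}
$$

By the Ward identity $i\partial_\mu(\bar q\gamma^\mu Q)=m_0\,\bar qQ$, this is the coefficient of $\bar q(-iv\cdot\overleftarrow D)h_v/2m_Q$ in the expansion of $(m_0/m_Q)\,\bar qQ$ [9].

Each bare loop is measured in units of $g_0^2m_Q^{-2\epsilon}\Gamma(1+\epsilon)/(4\pi)^{d/2}$. With $M=1/[\epsilon(1-2\epsilon)]$, the bare one-loop coefficients are [5,13]

$$
\begin{aligned}
(C_1,C_2,B_4,B_5,B_6)&:\quad C_FM\Big(\frac{d-7}2,\ 4-d,\ 2\,\frac{d^2-9d+23}{d-5},\ 12-2d,\ 2\Big),\\
C_{\rm mag}&:\quad M\big[2\epsilon(1+2\epsilon)C_F+(1-2\epsilon^2)C_A\big].
\end{aligned} \tag{3}
$$

The vector $\vec B=(B_j,A_k)$ obeys $d\vec B/d\ln\mu=\hat\gamma^t\vec B$, where $\hat\gamma=\sum_n\hat\gamma_n(\alpha_s/4\pi)^{n+1}$. Its tree-level value $\vec B_0$ has $B_1=A_1=A_3=1$ and no other entries. The columns $O_4,O_5,O_6$ of $\hat\gamma_0/C_F$ are [5]

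$$
\begin{aligned}
&O_1:(-2,-4,6),&&O_2:(0,0,0),&&O_3:(-1,-2,3),\\
&O_4:(-3,0,0),&&O_5:(0,-3,0),&&O_6:(-1,-2,0),\\
&T_1:(-8,0,0),&&T_2:(0,-8,0),&&T_3:(-2,12,-2),\qquad T_4:(0,8,0).
\end{aligned}
$$

The remaining columns of $\hat\gamma_0$ are diagonal, with entry $-3C_F$, or $-3C_F+2C_A$ for $T_{3,4}$. At two loops, Eqs. (31) and (34) of Ref. [8] give

$$
\begin{aligned}
(\hat\gamma_1^t\vec B_0)_4/C_F&=-\big(\tfrac{38}3+\tfrac{80\pi^2}9\big)C_F-\big(\tfrac{200}3-\tfrac{20\pi^2}3\big)C_A+\tfrac{40}3T_Fn_l,\\
(\hat\gamma_1^t\vec B_0)_5/C_F&=\big(\tfrac{64}3+\tfrac{160\pi^2}9\big)C_F+\big(\tfrac{500}9-\tfrac{40\pi^2}9\big)C_A-\tfrac{112}9T_Fn_l,\\
(\hat\gamma_1^t\vec B_0)_S/C_F&=\tfrac{32\pi^2}3C_F-\big(\tfrac{20}3-\tfrac{16\pi^2}9\big)C_A .
\end{aligned} \tag{4}
$$

## 3 Two-loop Matching

### 3.1 Projections

We follow the on-shell scheme of Refs. [5,13] and use Feynman gauge. Set $m_Q=1$, and let the incoming and outgoing momenta be $v$ and $p$, with $p^2=0$. We expand the integrands to first order in $p$. All HQET loops are then scaleless, so the QCD vertex gives the bare coefficients.

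The linear terms of the vector and scalar vertices have the form

$$
\bar u\big[f_4\,v\cdot p\,\gamma^\mu+f_5\,v\cdot p\,v^\mu+f_6\,p^\mu\big]u,\qquad S\,v\cdot p\,\bar uu .
$$

Write a diagram as $\bar uL\Gamma Hu$, where $L$ and $H$ are the light and heavy Dirac strings. Normalize $v\cdot p=1$, and define $\eta=d-4$, $\delta=d-2$ and $\langle\cdots\rangle=\frac14{\rm Tr}[\cdots(1+{\not v})]$. Then

$$
S=\langle{\not p}LH\rangle,\qquad P=\langle{\not p}L{\not p}H\rangle=f_5,\qquad V=\langle\gamma_\mu{\not p}L\gamma^\mu H\rangle=f_5-\delta f_4 .
$$

Let $S_n$ be the part of $S$ in which ${\not p}L$ is an antisymmetrized product of $n$ Dirac matrices. Contracting the index $\mu$ gives

$$
V=-\delta S+4S_3+8S_5=-2R-\eta S+8S_5,\qquad R=S_1-S_3+S_5 .
$$

If only one gluon connects the two strings, then $S_5=0$, and we write $U=S_3$.

### 3.2 Diagrams

Let $k_3=k_2-k_1$, and define

$$
(a,b,c)=-(k_1^2,k_2^2,k_3^2),\quad D_{1,2}=1-(v+k_{1,2})^2,\quad z_i=p\cdot k_i,\quad x_i=2v\cdot k_i,\quad \kappa=k_1\cdot k_2 .
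$$

Thus $x_1=a-D_1$, $x_2=b-D_2$ and $2\kappa=c-a-b$. We abbreviate

$$
\begin{gathered}
\omega=\tfrac12(z_1x_2-z_2x_1),\quad X=x_2+\kappa+\omega,\quad Y=x_1+\kappa-\omega,\quad \chi=c+D_1-D_2,\\
Z=2(1+\eta)z_1-\delta z_2,\qquad T=bz_1^2+2\kappa z_1z_2+az_2^2,\\
\Delta=ab-\kappa^2+\tfrac12z_1(bx_1+\kappa x_2)+\tfrac12z_2(ax_2+\kappa x_1).
\end{gathered}
$$

The measure is $d^dk/[i\pi^{d/2}\Gamma(1+\epsilon)]$ per loop. The traces are shortened by the identity

$$
({\not v}+{\not k}_2+1)\gamma_\beta({\not v}+{\not k}_1+1)\gamma_\alpha u=\big[(2v_\beta+2k_{1\beta}+{\not k}_3\gamma_\beta)(2v_\alpha+{\not k}_1\gamma_\alpha)+D_1\gamma_\beta\gamma_\alpha\big]u .
$$

The diagrams fall into seven groups.

**1. Ladder**, with color factor $C_F^2$. Each projection equals

$$
\int\frac{N_1+2(z_1/a+z_2/b)N_0}{a^2bc\,D_1D_2}.
$$

Here $N_0$ is the trace with $p=0$ in the light-quark numerators, and $N_1$ is the term linear in $p$ from these numerators. We find

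$$
\begin{aligned}
N_1^S={}&-(8+2dz_1)(b+D_2)-8(z_1+z_2)-4\delta z_1z_2+8(1+\eta)z_1^2+2\eta^2z_1Y\\
&-(1+z_2)[2d(a+D_1)+4\eta a]+2\eta(a-b-c+z_2x_1+z_1x_2-x_1-2\kappa),\\
N_0^S={}&4(b+D_2)(a+D_1+z_1)+4(\omega-\kappa)+4(1+\eta)(2\kappa z_1+az_2)\\
&+2\eta(bz_1+ab+2aD_2+bD_1)+\eta^2[x_1(\kappa+\omega)+ab],\\
N_1^P={}&-8\delta z_2z_3,\qquad N_0^P=4(\kappa-\omega)Z-8az_2+2\delta^2T,\\
N_1^V={}&8\delta[z_2-(1+z_2)X-(1+z_1)(Y-z_1)]+16z_1z_2+8\eta b(1+z_1)\\
&+2\eta^2\big[2X+2D_2(1+z_1)+z_1(2z_2-4z_1-x_2+2Y)+x_1+2\kappa+(1+z_2)(3a+D_1)\big],\\
N_0^V={}&-4\delta\big[x_1x_2+D_1z_2+(x_1-1)(\kappa+\omega)+x_2(\kappa-\omega)-2\kappa z_1+ab-2\Delta\big]\\
&-4\eta(bz_1-2az_2+ab+bD_1-2\Delta)\\
&+2\eta^2\big[x_1(\kappa+\omega)+2\Delta-(b+4\kappa)z_1-2az_2-2aD_2-bD_1\big].
\end{aligned}
$$

Terms of order $\eta^3$ are omitted from $V$, since the integrals have at most double poles.

**2. Crossed ladder**, with color factor $C_F(C_F-C_A/2)$. Each projection equals

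$$
\int\frac{N_1+2(z_3/c+z_2/b)N_0}{abc^2D_1D_2}.
$$

With $W=b(Y+a)+x_1(\kappa+\omega)$,

$$
\begin{aligned}
N_1^S={}&-8(z_2+z_3+z_1z_2)+4\delta[X-b(1+z_1)]+4z_3[\eta z_2-2(1+\eta)z_1]\\
&-8(1+z_1)(D_2+Y)-4\eta(1+z_2)(\chi+Y)+(4\eta-2\eta^2)z_3Y,\\
N_0^S={}&4\big[b+\kappa+\omega+x_3X+(a-\chi)z_2+(b+2\kappa)z_1-b(x_3+\kappa+a+\omega)\big]+\eta^2W\\
&+2\eta\big[(3b+4\kappa)z_1+(2a-b)z_2-ax_2+D_2(a+\kappa-\omega)-x_1(\kappa+\omega)\big],\\
N_1^P={}&-8\delta z_1z_2(1+z_2),\\
N_0^P={}&-8z_2(\kappa+a)(1+\delta z_2)+4(b+\kappa)Z+4\omega[\eta z_2-2(1+\eta)z_1]-4\delta x_2z_2z_3+2\eta\delta T,\\
N_1^R={}&8(1+z_2)[x_2(1+z_1)-z_2+\chi]-8z_3+4z_3[\eta z_2-2(1+\eta)z_3]+2\eta^2z_3Y\\
&+4\eta\big[(1+z_2)(x_1+x_1z_2+c+D_1)-D_2z_3\big],\\
N_0^R={}&4\big[(b+\kappa)(1+2z_2)-\omega-x_2z_3+x_2\chi(1+z_2)\big]-4(1+\eta)[(b+2\kappa)z_1+az_2]\\
&+2\eta\big[(1+z_2)(x_2c+ax_2-bx_1)+(b-x_2D_2)z_3\big]+\eta^2(2\Delta-W).
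\end{aligned}
$$

For $S_5$ one has $N_1=0$ and $N_0=\eta(1+\eta)\Delta$. The integral of $\Delta$ is finite, so $S_5$ vanishes as $\epsilon\to0$.

In the remaining diagrams a single gluon, of momentum $k$, connects the two strings. The lowest-order light string, at first order in $p$, is

$$
\ell^\alpha=\frac{2p^\alpha}{-k^2}+2e^\alpha,\qquad e^\alpha=\frac{p\cdot k\,\gamma^\alpha{\not k}}{(k^2)^2}.
$$

It obeys $\bar u\,k_\alpha\ell^\alpha=0$, so terms proportional to $k^\alpha$ in the heavy string drop out. Some numerators below have been simplified with the averages (7).

**3. Heavy-quark self-energy**, including the mass counterterm, with color factor $C_F^2$. Let $F=\int_{k_2}1/(cD_2)$, which equals $M$ at $D_1=0$. The contribution is

$$
2\int_{k_1}\frac1{a^3}\Big\{\frac{4(F-M)\,t}{D_1^2}+\frac{[(d-1)M-2F]\,t'}{D_1}-\delta\int_{k_2}\frac{t''}{cD_1D_2}\Big\},
$$

with the following traces.

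| | $t$ | $t'$ | $t''$ |
|---|---|---|---|
| $S$ | $2a-2z_1^2-\eta az_1-2z_1D_1$ | $-\delta z_1^2$ | $2az_3+z_1[d(\kappa+a)+\eta\omega]$ |
| $U$ | $-\delta z_1(a+\frac12z_1x_1)$ | $0$ | $\delta z_1(\kappa+a-\frac12z_3x_1)$ |
| $P$ | $-2\delta z_1^3$ | $2\delta z_1^2$ | $-2\delta z_1^2z_3$ |

**4. Three-gluon vertex on the heavy line.** This gives $C_FC_A\int N/(ab^3cD_1D_2)$. With $\Omega=bz_1+\kappa z_2$ and $\Psi=a+c-D_1-D_2$,

$$
\begin{aligned}
N^S/\delta={}&-\frac{\Omega(8+4b+D_2)+(b+\frac12x_2z_2)(4b+4D_1-2D_2)-2\delta(\kappa bz_1+x_1\Omega+abz_2)}{d-1}\\
&-3D_2\kappa z_2+2bz_2\Psi,\\
N^U/\delta={}&z_2\big[2\Delta+\Psi(2b+z_2x_2)-3D_2(\kappa-\tfrac12z_1x_2)\big],\\
N^P={}&z_2\big[8(\Omega+z_2\omega)+4\delta(T+\Psi z_2^2)+6\delta D_2z_1z_2\big].
\end{aligned}
$$

**5. Abelian vertex on the heavy line.** This gives $2C_F(C_F-C_A/2)\int N/(a^3bD_1D_2D_3)$. Here $D_3=1-(v+k_1+k_2)^2$, so that $2\kappa=D_1+D_2-D_3$. With $\Omega'=az_2+\kappa z_1$, $\Theta=8+4a-2\delta b$ and $\Phi=4+2a+(2-\eta)b-2D_2-2D_3$,

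$$
\begin{aligned}
N^S/\delta={}&\frac{\Theta(a+\frac12x_1z_1)+[\Theta+\delta(D_2+D_3)-2\eta D_1]\Omega'-2\delta z_1(ab-\kappa^2)}{d-1}\\
&+2D_1z_1^2-az_1\Phi+(2-\eta)D_1\kappa z_1,\\
N^U/\delta={}&z_1\big[-\Phi(a+\tfrac12x_1z_1)-2\Delta+(2-\eta)D_1(\kappa-\tfrac12x_1z_2)\big],\\
N^P={}&-8z_1(\Omega'-z_1\omega)-4\delta z_1T-2\delta z_1^2\big[\Phi z_1+2D_1+(2-\eta)D_1z_2\big].
\end{aligned}
$$

**6. Massless subgraphs.** Up to terms proportional to $k^\alpha$, which give scaleless integrals, these replace $\ell^\alpha$ by

$$
\frac{\Gamma^2(1-\epsilon)}{\epsilon\,\Gamma(2-2\epsilon)}\,(-k^2)^{-\epsilon}\,(\lambda_1\ell^\alpha+\lambda_2e^\alpha).
$$

Feynman parametrization gives the following contributions to $(\lambda_1,\lambda_2)$.

| Subgraph | $(\lambda_1,\lambda_2)$ |
|---|---|
| light-quark self-energy | $-C_F(1-\epsilon)\,(1,\ 2\epsilon)$ |
| abelian vertex | $(C_F-\frac12C_A)(1-\epsilon)\,(2-\frac32\epsilon,\ -2\epsilon^2)$ |
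| three-gluon vertex | $\frac12C_A\,\big(\frac12(5+\epsilon^2),\ -(1-\epsilon)(1-3\epsilon)\big)$ |
| gluon self-energy | $\big([C_A(5-3\epsilon)-4T_Fn_l(1-\epsilon)]/(3-2\epsilon),\ 0\big)$ |

The remaining integration follows from (5) and yields

$$
S=C_F\rho\,\frac{8\epsilon(1-\epsilon)\lambda_1+(2+5\epsilon-4\epsilon^2)\lambda_2}{2\epsilon^2(1-2\epsilon)(1-3\epsilon)(1+4\epsilon)},
$$

$$
(U,P)=C_F\rho\,\frac{(1-\epsilon)(2\lambda_1+\lambda_2)}{2\epsilon^2(1-2\epsilon)(1-3\epsilon)(2-3\epsilon)}\,(2-\epsilon,\ 2+4\epsilon),
$$

where

$$
\rho=\frac{\Gamma(1+2\epsilon)\Gamma(1-4\epsilon)\Gamma^2(1-\epsilon)}{\Gamma(1+\epsilon)\Gamma(1-2\epsilon)\Gamma(1-3\epsilon)} .
$$

**7. Heavy-quark loop.** Its value at zero momentum converts the bare coupling into that of $n_l$ flavors. The remainder is $2C_FT_F\int t\,\bar\Pi/(a^3D_1)$, with $t$ as in diagram 3 and

$$
\bar\Pi=\frac2{d-1}\Big[\delta\,\Pi-\frac4a\Big(\Pi-\frac1\epsilon\Big)\Big]-\frac4{3\epsilon},\qquad\Pi=\int_{k_2}\frac1{D_2D_3}.
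$$

### 3.3 Integrals

Terms without a heavy propagator are scaleless. Terms with one heavy propagator, and terms that factorize, follow from

$$
\int_{k_1}\frac{z_1^j}{a^nD_1^m}=\frac{(-1)^j\,\Gamma(n+m-\frac d2)\Gamma(d-2n-m+j)}{\Gamma(1+\epsilon)\Gamma(m)\Gamma(d-n-m+j)}, \tag{5}
$$

$$
\int_{k_1}\frac{z_1^iz_3^j}{a^nc^m}=z_2^{i+j}\,b^{d/2-n-m}\,\frac{\Gamma(n+m-\frac d2)\Gamma(\frac d2-n+i)\Gamma(\frac d2-m+j)}{\Gamma(1+\epsilon)\Gamma(n)\Gamma(m)\Gamma(d-n-m+i+j)} . \tag{6}
$$

Factors $x_i$ in these terms are handled by the usual Feynman shift. The denominators do not contain $p$, so we may also average over its direction:

$$
\begin{gathered}
p^\mu\to v^\mu,\qquad p^\mu p^\nu\to\frac{d\,v^\mu v^\nu-g^{\mu\nu}}{d-1},\\
p^\mu p^\nu p^\lambda\to\frac{(d+2)v^\mu v^\nu v^\lambda-g^{\mu\nu}v^\lambda-g^{\mu\lambda}v^\nu-g^{\nu\lambda}v^\mu}{d-1}.
\end{gathered} \tag{7}
$$

The other terms are reduced by integration by parts [14]. Inserted into the integrand $z_1^iz_2^j/(a^{n_1}b^{n_2}c^{n_3}D_1D_2)$, the following expressions integrate to zero:

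$$
n_1-n_3+(d+i-n_1-n_3-1)\frac{a-c}b-i\,\frac{az_2}{bz_1}+\frac{aD_2}{bD_1}, \tag{8}
$$

$$
\frac{2n_3z_3}c+\frac{2n_2z_2}b-(1+z_2)\Big[d-1-n_2-n_3+j+\frac j{z_2}-\frac{n_2D_2}b-\frac{n_3(D_2-D_1)}c\Big]. \tag{9}
$$

Equation (8) is the triangle rule after the inversion $k_i\to k_i/k_i^2$, which maps on-shell integrals onto HQET integrals [15]. Equation (9) is the divergence along $\delta k_2=p-(1+z_2)(v+k_2)$. Together with (7) and their images under $k_1\leftrightarrow k_2$, they express all integrals of diagrams 1–4 through Gamma functions.

For diagram 3 we also need the triangle rule with a higher power of the heavy propagator. With $F_m=\int_{k_2}1/(cD_2^m)$, it reads

$$
(d-2-m)\big(F_m-F_m|_{D_1=0}\big)=-mD_1F_{m+1}.
$$

For the integrand $1/(a^{n_1}b^{n_2}D_1D_2D_3)$, the vanishing insertion is

$$
(d-2-2n_1)(4+b)+(d-2-n_1)(2a-D_1-D_2-D_3)-2n_2D_1D_2/b . \tag{10}
$$

To derive it, take the divergence along $\delta k_1=k_1(\tau+r\cdot k_1)+\frac12ar$, with $r=2v+k_2$ and $\tau=r\cdot v$. A term with $D_3^{-2}$ arises, which is removed with the divergences along $\delta k_2=k_2$ and $\delta k_2=v+k_1+k_2$. The only further input is the known finite integral [16]

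$$
I=\int\frac1{abD_1D_2D_3}=\pi^2\ln2-\tfrac32\zeta_3 .
$$

We write Laurent series as

$$
[x,y,z;\,s,t]=\frac x{\epsilon^2}+\frac y\epsilon+z+\Big(\frac s\epsilon+t\Big)\frac{\rho-1}{\epsilon^2},\qquad\frac{\rho-1}{\epsilon^2}=\frac{2\pi^2}3+8\zeta_3\epsilon+\dots
$$

A single entry after the semicolon means $s=0$. No semicolon means $s=t=0$. The integrals are listed in the Appendix.

### 3.4 Results for the diagrams

Inserting the integrals into the numerators gives the auxiliary projections

```
diagram 1:  V/δ = [0, 7/3, -25/9; 2/3, 46/9]
diagram 2:  R   = [2, 20/3, 472/9; -8/3, -97/9]
diagram 3:  U/δ = [-2, -4, -1; 1]
diagram 4:  U/δ = [2, 33/4, 629/24; -1/3]
diagram 5:  U/δ = [2, 6, 22; 7/3] - 16I/3
```

The contributions to $S$, $f_5=P$ and $f_4=(P-V)/\delta$ are as follows, with color factors removed.

| Diagram | $S$ | $f_5$ | $f_4$ |
|---|---|---|---|
| 1 | [2, 15, 32; 2, 4] | [1/2, 17/6, 98/9; 5/3, 179/18] | [1/4, −2/3, 89/9; 1/6, 25/36] |
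| 2 | [−2, −5, −31/3; 13/3] | [−2, −73/6, −1981/36; 5/3, 109/9] | [1, 43/12, 2413/72; −11/6, −59/9] |
| 3 | [−2, −1, −1; −2] | [−4, −8, 17; 2] | [4, 9, 11/2; −5] |
| 4 | [3/2, 119/12, 541/36; 1/3, 25/18] | [9/2, 41/2, 365/6; −5/6] | [−17/4, −127/12, −422/9; 1/3, 83/36] |
| 5 | [2, 5, 31; 4] | [4, 14, 45; 8] − 16$I$ | [−4, −10, −51/2; −4/3] + 40$I$/3 |
| 6, $C_F^2$ | [0, 2, −17] | [1, 4, 17/2; 1] | [−3/2, −1/2, −89/4; −3/2] |
| 6, $C_FC_A$ | [−1/2, 95/12, 223/36; −1/2] | [5/3, 553/36, 16459/216; 5/3] | [−3, −223/24, −9385/144; −3] |
| 6, $C_FT_Fn_l$ | [0, −16/3, 16/9] | [−4/3, −86/9, −1099/27; −4/3] | [2, 13/3, 685/18; 2] |
| 7 | −32/9 | [0, 0, 466/27; −8/3] | [0, 0, 7; −4/3] |

## 4 Renormalization and Scale Dependence

### 4.1 Two-loop coefficients

Let $\vec B_{\rm b}$ be the bare one-loop vector built from (3), and let $\beta_0=\frac{11}3C_A-\frac43T_Fn_l$. At $\mu=m_Q$, the coefficient of $(\alpha_s/4\pi)^2$ in $B_j$ is $2f_j+K_j$ for $j=4,5,S$. Here $f_S=S$, and

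$$
K_j=\Big[\Big(\xi_j-\frac{2\beta_0+\hat\gamma_0^t}{2\epsilon}\Big)\vec B_{\rm b}+\Big(\frac{\hat\gamma_0^t(\hat\gamma_0^t+2\beta_0)}{8\epsilon^2}-\frac{\hat\gamma_1^t}{4\epsilon}\Big)\vec B_0\Big]_j . \tag{11}
$$

The factor $\xi_{4,5}=-\frac12(d-1)C_FM$ comes from the on-shell wave function of the heavy quark. For the scalar current, $m_0/m_Q$ also contributes, and $\xi_S=3\xi_4$.

Two-loop wave-function factors do not enter, because these coefficients vanish at tree level. The factor $e^{\gamma_E\epsilon}\Gamma(1+\epsilon)$ per loop amounts to an $O(\epsilon)$ rescaling of $\mu$ and drops out. From (3) and (4),

$$
\begin{aligned}
K_4/C_F&=C_F\big[\tfrac12,-\tfrac{17}6+\tfrac{20\pi^2}9,0\big]+C_A\big[\tfrac{23}2,\tfrac{100}3-\tfrac{5\pi^2}3,\tfrac{358}3\big]+T_Fn_l\big[-4,-\tfrac{26}3,-\tfrac{128}3\big],\\
K_5/C_F&=C_F\big[1,-\tfrac43-\tfrac{40\pi^2}9,-40\big]+C_A\big[-\tfrac{31}3,-\tfrac{629}9+\tfrac{10\pi^2}9,-100\big]+T_Fn_l\big[\tfrac83,\tfrac{172}9,32\big],\\
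K_S/C_F&=C_F\big[0,-32-\tfrac{8\pi^2}3,-56\big]+C_A\big[-2,-\tfrac{107}3-\tfrac{4\pi^2}9,\tfrac{64}3\big]+T_Fn_l\big[0,\tfrac{32}3,-\tfrac{32}3\big].
\end{aligned}
$$

All poles cancel against those in the table. We write the finite remainder as

$$
B_j(m_Q)=C_F\frac{\alpha_s(m_Q)}{4\pi}\Big[b_j^{(1)}+\frac{\alpha_s(m_Q)}{4\pi}\,b_j^{(2)}\Big],\qquad b^{(1)}_{4,5,6,S}=-4,\ 12,\ 4,\ 8. \tag{12}
$$

To recover $B_6$ from (2) we use the known coefficient [1,2]

$$
b_2^{(2)}=C_F\big(-\tfrac{43}3+\tfrac{64\pi^2}9-\tfrac{16}3I\big)+C_A\big(\tfrac{263}9-\tfrac{8\pi^2}3+\tfrac83I\big)-\tfrac{76}9T_Fn_l+T_F\big(\tfrac{164}9-\tfrac{16\pi^2}9\big). \tag{13}
$$

This gives our main result:

$$
\boxed{\begin{aligned}
b_4^{(2)}={}&C_F\Big(\frac{83}{36}-\frac{493\pi^2}{27}-\frac{80}3\zeta_3+\frac{80}3I\Big)+C_A\Big(-\frac{4061}{36}+\frac{13\pi^2}3+20\zeta_3-\frac{40}3I\Big)\\
&+T_Fn_l\Big(\frac{301}9+\frac{8\pi^2}3\Big)+T_F\Big(14-\frac{16\pi^2}9\Big),\\[4pt]
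b_5^{(2)}={}&C_F\Big(\frac{229}{18}+\frac{1190\pi^2}{27}+\frac{160}3\zeta_3-32I\Big)+C_A\Big(\frac{9941}{54}-\frac{332\pi^2}{27}-\frac{40}3\zeta_3+16I\Big)\\
&-T_Fn_l\Big(\frac{1334}{27}+\frac{16\pi^2}9\Big)+T_F\Big(\frac{932}{27}-\frac{32\pi^2}9\Big),\\[4pt]
b_6^{(2)}={}&C_F\Big(-\frac{1093}{36}+\frac{59\pi^2}{27}+\frac{16}3\zeta_3-\frac{16}3I\Big)+C_A\Big(\frac{3269}{108}-\frac{47\pi^2}{27}-\frac43\zeta_3+\frac83I\Big)\\
&-T_Fn_l\Big(\frac{217}{27}+\frac{8\pi^2}9\Big)+T_F\Big(-\frac{518}{27}+\frac{16\pi^2}9\Big).
\end{aligned}} \tag{14}
$$

For the scalar current,

$$
b_S^{(2)}=C_F\Big(\frac{40}3+\frac{124\pi^2}9+32\zeta_3\Big)+C_A\Big(\frac{388}9-\frac{118\pi^2}{27}+\frac{16}3\zeta_3\Big)-\frac{64}9T_F(n_l+1). \tag{15}
$$

### 4.2 Scale dependence

Let $\vec B^{(n)}$ be the coefficient of $(\alpha_s/4\pi)^n$ at $\mu=m_Q$, and let $L=\ln(\mu/m_Q)$. The renormalization group equation fixes the coefficient of $(\alpha_s(\mu)/4\pi)^2$ at any other scale to be

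$$
\vec B^{(2)}+L\big[\hat\gamma_1^t\vec B_0+(\hat\gamma_0^t+2\beta_0)\vec B^{(1)}\big]+\tfrac12L^2(\hat\gamma_0^t+2\beta_0)\hat\gamma_0^t\vec B_0 .
$$

The expansion (1) is therefore complete through order $\alpha_s^2/m_Q$. Summing next-to-next-to-leading logarithms would also require the three-loop mixing of the dimension-four operators, which we have not calculated.

### 4.3 Checks

**Poles.** The terms $1/\epsilon^2$, $1/\epsilon$ and $\pi^2/\epsilon$ cancel separately for each projection and color factor. The anomalous dimensions (4) were obtained from off-shell HQET diagrams, so this test is independent of our calculation.

**Form factors.** Heavy-quark loops and terms containing $\pi^2\ln2$ come from the scale $m_Q$, and can be compared directly with full QCD. In the form factors of Beneke, Huber and Li [10], $B_4$ and $B_5$ enter as $F_1\supset B_4u/4$ and $F_2\supset B_5u/4$, with $u=2v\cdot p/m_Q$. Expanding their expressions around $u=0$, we find:

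- The $C_FC_A\,\pi^2\ln2$ term of $F_1$ is $-\frac{14}3-\frac{10}3u$.
- The $C_F^2\,\pi^2\ln2$ term of $F_2$ is $-\frac{16}3-8u$.
- After decoupling in $\alpha_s$, the heavy-loop term of $F_2$ is $\frac{164}9-\frac{16\pi^2}9+\big(\frac{233}{27}-\frac{8\pi^2}9\big)u$.

The terms linear in $u$ agree with (14).

**Correlators.** Let $y=1-m_Q^2/q^2$. For the same classes of terms, the scalar and vector spectral functions near threshold are proportional to

$$
y^2(C_1+C_2)^2\Big[1-\frac y2B_S\Big],\qquad y^2C_1^2\Big[1-\frac y3-\frac y2\Big(B_4+\frac{B_3+B_6}3\Big)\Big].
$$

In the normalization of Ref. [11], our results give heavy-loop coefficients of $y^3$ equal to $\frac29$ and $-\frac{1997}{864}+\frac{\pi^2}4$. The $C_F^2\pi^2\ln2$ coefficients are $0$ and $-\frac{19}{12}$. All four agree with Eqs. (14) and (10) of that paper.

We know of no published result against which the other finite terms can be compared. They were derived by hand, without computer algebra. As internal tests, the $S$, $V$ and $R$ numerators of diagrams 1 and 2 were re-evaluated for $k_i\propto v$ and for $k_i\propto p$. Most entries in the Appendix were checked against a second relation among (7)–(10).

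## 5 Summary and an Application

We have calculated the two-loop matching conditions for $B_4$, $B_5$ and $B_6$. These were the only unknown coefficients in the expansion of the heavy-light vector and axial currents through order $\alpha_s^2/m_Q$. For three colors and $\mu=m_Q$,

$$
\begin{aligned}
B_4&=-\tfrac43\,\frac{\alpha_s}\pi-(36.84-2.49\,n_l)\Big(\frac{\alpha_s}\pi\Big)^2,\\
B_5&=4\,\frac{\alpha_s}\pi+(70.76-2.79\,n_l)\Big(\frac{\alpha_s}\pi\Big)^2,\\
B_6&=\tfrac43\,\frac{\alpha_s}\pi+(2.91-0.70\,n_l)\Big(\frac{\alpha_s}\pi\Big)^2 .
\end{aligned}
$$

For $n_l=4$ and $\alpha_s=0.22$, the one- and two-loop terms are $B_4=-0.093-0.132$, $B_5=0.280+0.292$ and $B_6=0.093+0.001$. The new terms more than double $B_4$ and $B_5$. They must be combined with matrix elements defined in the same scheme and at the same order.

As an example, consider the decay constant of the pseudoscalar meson. In the notation of Ref. [9],

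$$
f_B\sqrt{m_B}=(C_1+C_2)\,F\Big[1+\frac{C_\Lambda\bar\Lambda+G_k+C_{\rm mag}G_m}{2m_b}\Big].
$$

Here $F$, $FG_k$ and $FG_m$ are the matrix elements of the static current and its two time-ordered products, and $\bar\Lambda=m_B-m_b$. Contract (1) with $v_\mu$. The two surviving local operators, $\bar q\,i{\not D}h_v$ and $\bar q(-iv\cdot\overleftarrow D)h_v$, are total derivatives, with matrix elements $+\bar\Lambda F$ and $-\bar\Lambda F$. Using (2) and (15),

$$
C_\Lambda(m_b)=-1-\frac{B_S}{C_1+C_2}=-1-\frac83\,\frac{\alpha_s}\pi-(23.94-0.30\,n_l)\Big(\frac{\alpha_s}\pi\Big)^2 .
$$

With the same inputs, $C_\Lambda=-1-0.187-0.112$. All short-distance coefficients in $f_B$ through order $1/m_b$ are now known at two loops.

## Appendix: Integrals

The label $(n_1,n_2;i,j)$ denotes the factor $z_1^iz_2^j/(a^{n_1}b^{n_2})$. The first two families are symmetric under $(n_1,i)\leftrightarrow(n_2,j)$.

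Integrals with $1/(cD_1D_2)$:

```
(1,0;0,0)  [1/2,5/2,19/2; -1/2]       (3,-1;2,0) [-1/2,-3/4,-7/4]
(2,0;0,0)  [1/4,-1/2,1; -1/4]         (2,0;2,0)  [0,1/2,9/4]
(1,1;0,0)  [0,0,0; -1/4,-1/2]         (1,1;2,0)  [0,0,1/12; 1/6]
(3,0;1,0)  [1/8,-1/8,0; -1/8]         (3,0;1,1)  [1/16,3/4,17/8; -1/16]
(2,1;1,0)  [1/8,-1/2,2; -1/8,-1/8]    (2,1;1,1)  [1/8,5/12,49/36; -1/24,-23/72]
(1,2;1,0)  [0,0,-1; -1/4]             (2,0;1,1)  [-1/4,-1/2,-5/8]
(3,-1;1,0) [0,5/4,11/4]               (1,1;1,1)  [0,0,-1/6; 1/6]
(2,0;1,0)  [1/2,2,7]                  (3,0;3,0)  [1/4,3/2,45/8]
(1,1;1,0)  [0,0,0; -1/2]              (2,1;3,0)  [0,0,-1/8; -1/8]
(0,2;1,0)  [0,1,2]                    (3,0;2,1)  [-1/8,3/8,37/16]
(3,0;2,0)  [1/2,13/8,25/4]            (2,1;2,1)  [0,0,-5/12; -1/12]
(1,2;2,0)  [0,1/8,1/24; -1/6]         (1,2;2,1)  [0,1/4,31/24; -1/24]
(2,1;2,0)  [0,-1/6,-31/36; -1/12,-5/9]
```

Integrals with $1/(c^2D_1D_2)$:

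```
(1,0;0,0)  [1/4,-1/2,1; -1/4]         (0,1;2,0)  [0,-1/2,0]
(1,1;1,0)  [1/4,-3/4,5/2]             (2,-1;2,0) [0,0,10/3; -1/3]
(2,0;1,0)  [3/8,-1,7/2; 1/8]          (1,1;1,1)  [1/4,13/12,107/36; 1/24,13/36]
(1,0;1,0)  [0,1,3/2; 1/4]             (2,0;1,1)  [3/8,7/4,11/2; 1/8]
(0,1;1,0)  [0,1,2]                    (1,0;1,1)  [0,-1/2,1/12; -1/12]
(2,-1;1,0) [1/2,3,8; 1/2]             (1,1;3,0)  [0,1/2,7/2]
(1,1;2,0)  [1/4,5/4,25/6; 1/12]       (2,0;3,0)  [0,1/2,15/4]
(2,0;2,0)  [1/4,5/4,7/2; 1/4]         (1,1;2,1)  [0,1/2,19/6; 1/12]
(1,0;2,0)  [0,-1/2,5/12; -1/6]        (2,0;2,1)  [0,1/2,13/4]
```

Integrals with $z_3/(c^3D_1D_2)$, which are antisymmetric and vanish for $n_1=n_2=0$:

```
(1,0;0,0)  [1/16,-1/4,5/8; -1/16]     (1,0;0,2)  [0,1/8,3/4]
(1,0;1,0)  [1/16,3/8,23/24; 5/48]     (1,-1;0,0) [0,1/2,1]
(1,0;0,1)  [1/16,1/4,7/8; -1/16]      (1,-1;1,0) [0,-1/4,5/24; -1/12]
(1,0;2,0)  [0,1/8,113/96; -1/48]      (1,-1;0,1) [0,-1/4,0]
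(1,0;1,1)  [0,1/8,79/96; 1/48]
```

Integrals with $1/(D_1D_2D_3)$. For $n_2=0$, a single factor $z_2$ may be replaced by $-1-z_1/2$.

```
(2,0;0,0)  [1/2,-1,3; -1/4]           (2,1;1,0)  [-1/8,1/4,-1/2; 1/8] + I/2
(3,0;0,0)  [0,-1/4,2/3]               (2,1;0,1)  [1/8,-1/4,1]
(2,0;1,0)  [1/2,1,11/2; -1/2]         (1,1;2,0)  [0,0,-3/4; 1/4]
(3,0;1,0)  [1/4,-7/12,59/36; -1/8]    (2,1;2,0)  (I-1)/3
(2,0;2,0)  [0,1/2,43/12; -1/3]        (2,1;1,1)  [0,-1/2,-1; -1/4]
(3,0;2,0)  [1/2,1/2,14/3; -5/12]      (2,1;3,0)  [0,0,-3/4; 1/16]
(3,0;3,0)  [1/4,1,93/16; -1/2]        (3,1;3,0)  [-1/16,3/16,-3/8; 3/16] + I/2
(2,1;0,0)  [0,0,3/4; 3/16]            (2,1;2,1)  [0,0,1/2; -1/8]
(1,1;1,0)  [0,0,0; -1/4]              (2,1;1,2)  [0,1/4,-1; 5/16]
```

Integrals of $z_1^j/a^n$ for diagrams 3 and 7:

| $(n,j)$ | with $(F-M)/D_1^2$ | with $\bar\Pi/D_1$ |
|---|---|---|
| (2,0) | [−1/8, 0, −2; −3/8] | $32/27-2\pi^2/9$ |
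| (2,1) | [1/8, 1/4, 1/2; −1/8] | $68/27-2\pi^2/9$ |
| (2,2) | −1 | $-41/9+4\pi^2/9$ |
| (3,2) | [1/8, 1/4, 3/8; −1/8] | $56/27-2\pi^2/9$ |
| (3,3) | [1/16, 1/16, −11/8; −1/16] | $-233/108+2\pi^2/9$ |

## References

1. D. J. Broadhurst and A. G. Grozin, Phys. Rev. D 52 (1995) 4082; A. G. Grozin, Phys. Lett. B 445 (1998) 165.
2. S. Bekavac et al., Nucl. Phys. B 833 (2010) 46.
3. A. G. Grozin, arXiv:2311.09894.
4. A. F. Falk and B. Grinstein, Phys. Lett. B 247 (1990) 406.
5. M. Neubert, Phys. Rev. D 49 (1994) 1542, hep-ph/9308369.
6. M. Golden and B. Hill, Phys. Lett. B 254 (1991) 225.
7. G. Amorós and M. Neubert, hep-ph/9711238.
8. T. Becher, M. Neubert and A. A. Petrov, hep-ph/0012183.
9. F. Campanario, A. G. Grozin and T. Mannel, Nucl. Phys. B 663 (2003) 280; erratum, ibid. 670 (2003) 331.
10. M. Beneke, T. Huber and X.-Q. Li, arXiv:0810.1230; R. Bonciani and A. Ferroglia, arXiv:0809.4687; H. M. Asatrian, C. Greub and B. D. Pecjak, arXiv:0810.0987; G. Bell, arXiv:0810.5695. For three loops see M. Fael et al., arXiv:2608.28172.
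11. A. Czarnecki and K. Melnikov, hep-ph/0110028.
12. M. Luke and A. V. Manohar, Phys. Lett. B 286 (1992) 348.
13. E. Eichten and B. Hill, Phys. Lett. B 243 (1990) 427; A. Czarnecki and A. G. Grozin, Phys. Lett. B 405 (1997) 142.
14. K. G. Chetyrkin and F. V. Tkachov, Nucl. Phys. B 192 (1981) 159.
15. D. J. Broadhurst and A. G. Grozin, hep-ph/9504400.
16. D. J. Broadhurst, Z. Phys. C 47 (1990) 115.
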